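\documentclass[12pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\sleq}{\leqslant^{*}}
\newcommand{\cle}{\preceq}
\newcommand{\scle}{\preceq^{*}}
\newcommand{\es}{\varnothing}
\newcommand{\mf}[1]{\mathfrak{#1}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Logic}{\mathsf{SurjCardComp}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\dom}{dom}

\begin{document}

\title{The Logic of Cardinality Comparison\\ by Injections and Surjections}
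\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Without the Axiom of Choice, comparing sets by injections ($\leq$) differs from comparing them by surjections ($\sleq$). Harrison-Trainor and Kulshreshtha axiomatized the first comparison together with the Boolean operations. We axiomatize both comparisons at once. The new principle is a cancellation law with an integrality condition, which records when a surjective inequality can be divided by a natural number.

Completeness is proved from the consistency of the Axiom of Determinacy, and we show that some large cardinal hypothesis is necessary: if $\aleph_0\cdot\mf a\sleq 2\mf b$ but $\mf a\not\sleq\mf b$, then there is an inaccessible cardinal in $L$. For models in which surjective inequalities can be divided, we obtain a simpler characterization from the consistency of $\ZF$ alone.
\end{abstract}

\section{Introduction}

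Our base theory is $\ZF$, which we take to be consistent. Write $|X|\leq|Y|$ if $X$ injects into $Y$, and $|X|\sleq|Y|$ if there is a partial surjection from $Y$ onto $X$. The Axiom of Choice makes these two relations the same. Without it, they obey no order-theoretic laws beyond the obvious ones. This is the content of the following theorem, which extends results of Jech \cite{Jech66}, Takahashi \cite{Tak}, and Karagila \cite{Kar}.

\begin{theorem}[Shen and Zhou \cite{SZ}]
Let $\cle$ be a partial order on a set $P$, and let $\scle$ be a preorder on $P$ containing it. In some model of $\ZF$ there are sets $(A_p)_{p\in P}$ such that, for all $p,q$,
\begin{equation}\label{eq:rep}
p\cle q\iff |A_p|\leq|A_q|\qquad\text{and}\qquad p\scle q\iff|A_p|\sleq|A_q|.
\end{equation}
\end{theorem}

Non-trivial laws appear once we can form unions, intersections, and complements. For $\leq$ alone they were determined by Harrison-Trainor and Kulshreshtha \cite{HTK}, following the work of Ding, Harrison-Trainor, and Holliday \cite{DHTH} in $\ZFC$. In this paper we determine the laws for $\leq$ and $\sleq$ together.

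Let $B$ be a finite Boolean algebra with binary relations $\cle$ and $\scle$. A \emph{representation} of $(B,\cle,\scle)$ consists of a model of $\ZF$, a non-empty set $X$ in that model, and a Boolean homomorphism $p\mapsto A_p\subseteq X$ satisfying \eqref{eq:rep}. It is an embedding exactly when $\bot$ is the only $p$ with $p\cle\bot$. We identify each $p\in B$ with the characteristic function of the set of atoms below it, and we add and compare such functions pointwise. A \emph{$\cle$-ideal} is an ideal of $B$ which is closed downwards under $\cle$. Here is our main result.

\begin{theorem}\label{thm:main}
Of the following statements, (1) implies (2). If $\ZF+\AD$ is consistent, then they are equivalent.
\begin{enumerate}[label=(\arabic*)]
\item $(B,\cle,\scle)$ has a representation.
\item $(B,\cle,\scle)$ satisfies the following conditions:
\begin{itemize}
\item not $\top\cle\bot$;
\item if $p\cle q$, then $p\scle q$;
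\item if $p\scle\bot$, then $p\cle\bot$;
\item let $k\geq0$, let $e,f,a_1,\dots,a_k,b_1,\dots,b_k\in B$, let $l,m_1,\dots,m_k$ be positive integers, and suppose that
\begin{enumerate}[label=(\alph*)]
\item $b_i\scle a_i$ for each $i$,
\item $le+\sum m_ia_i\leq lf+\sum m_ib_i$,
\item each $a_i$ is in the $\cle$-ideal generated by $f,b_1,\dots,b_{i-1}$, and
\item there are integers $r_i\geq0$ with $\sum r_ia_i\leq\sum r_ib_i$ such that, for each $i$, either $b_i\cle a_i$, or $r_i>0$, or $l$ divides $m_i$.
\end{enumerate}
Then $e\scle f$. If moreover $b_i\cle a_i$ for every $i$, then $e\cle f$.
\end{itemize}
\end{enumerate}
\end{theorem}

We call the last condition \emph{Surjective Generalized Finite Cancellation} (SGFC). Think of the $i$th comparison as a trade of $a_i$ for $b_i$. Clause (b) says that, starting from $f$ and making each trade $m_i/l$ times, we end with at least $e$. Clause (c) says that each trade can be started with the kinds of goods already obtained. Clause (d) allows a fractional number of trades only for an injection, or for a trade belonging to a cycle in which nothing is lost.

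By \emph{unrestricted} SGFC we mean the stronger condition obtained by deleting (d). Call a representation \emph{divisible} if $m\mf a\sleq m\mf b$ implies $\mf a\sleq\mf b$ whenever $m\geq1$ and $\mf a,\mf b$ are finite sums of the cardinals $|A_p|$. The next theorem needs no hypothesis beyond the consistency of $\ZF$.

\begin{theorem}\label{thm:divisible}
$(B,\cle,\scle)$ has a divisible representation if and only if it satisfies the conditions of Theorem \ref{thm:main}(2) with unrestricted SGFC.
\end{theorem}

This already contains the representation theorem of \cite{HTK}, as the case where $\scle$ equals $\cle$. In that case (c) puts every $a_i$ and $b_i$ in the $\cle$-ideal generated by $f$, and (b) can be made an equality by adding trades of atoms for $\bot$. So unrestricted SGFC reduces to their Covered Generalized Finite Cancellation.

The Axiom of Determinacy ($\AD$) has the consistency strength of infinitely many Woodin cardinals, and it may seem out of place in a theorem about finite Boolean algebras. However, the consistency of $\ZF$ is not enough.

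\begin{theorem}[$\ZF$]\label{thm:lower}
Suppose that there is no inaccessible cardinal in $L$. If $|\omega\times X|\sleq|2\times Y|$, then $|X|\sleq|Y|$.
\end{theorem}

\begin{corollary}\label{cor:lower}
There is a structure $(B,\cle,\scle)$ with four atoms which satisfies the conditions of Theorem \ref{thm:main}(2), and which can be represented only in models with an inaccessible cardinal in $L$.
\end{corollary}

\noindent Thus the equivalence in Theorem \ref{thm:main} implies the consistency of an inaccessible cardinal. We have not determined its exact strength.

\medskip

The paper is organized as follows. In Section \ref{sec:arith} we prove SGFC in $\ZF$, building on work of Truss \cite{Truss} and of Jin and Shen \cite{JS}. In Section \ref{sec:formal} we turn the conditions of Theorem \ref{thm:main} into a logic. Completeness takes three steps. In Section \ref{sec:networks} we introduce networks, which take the place of the measures models of \cite{HTK}, and extract an instance of SGFC from any invariant way of routing $f$ to $e$ through them. This uses the method of Marks \cite{Marks}, in which copies of winning strategies are played against each other; here the values of the games supply the integers required by (d). In Section \ref{sec:symmetric} we pass from group actions to models of $\ZF$, and in Section \ref{sec:rep} we build the required action. Section \ref{sec:lower} proves Theorem \ref{thm:lower} and its corollary.

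The overall plan, from linear inequalities to symmetries to a model of $\ZF$, follows \cite{HTK}. The shape of clauses (b) and (c) is familiar from reachability in continuous Petri nets \cite{FH}.

\section{Cardinal arithmetic with surjections}\label{sec:arith}

This section is carried out in $\ZF$. Write $\mf a=^*\mf b$ if $\mf a\sleq\mf b\sleq\mf a$, and $\mf a\propto\mf b$ if $\mf a\leq n\mf b$ for some $n\in\N$. Both orderings are preserved by sums. We have $|X|\leq|Y|$ exactly when there is an injective partial surjection from $Y$ onto $X$.

Lindenbaum and Tarski showed that $m\mf a\leq m\mf b$ implies $\mf a\leq\mf b$ for $m\geq1$; see \cite{Tarski}. Truss \cite{Truss} showed that $m\mf a=^*m\mf b$ implies $\mf a=^*\mf b$, and Jin and Shen \cite{JS} gave another proof.\footnote{We believe that the unprovability of division by two for $\sleq$ also goes back to \cite{Truss}. We neither use nor claim that fact.}

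\subsection{Subtraction and division}

The results of this subsection are variants of those in \cite{Tarski,Truss,JS}, and we make no claim of priority for them. We give direct proofs of the forms that we need.

\begin{lemma}\label{lem:approx}
From a partial surjection $\sigma\colon Q\sqcup C\to P\sqcup C$ one can define a partition $P=P'\sqcup P''$ and partial surjections $Q\to P'$ and $C\to P''\sqcup C$. They are injective if $\sigma$ is.
\end{lemma}
\begin{proof}
Starting at a point of $Q\sqcup C$, apply $\sigma$ until the result is undefined or lies in $P$. Let $P'$ be the set of points of $P$ reached in this way from $Q$; this defines the first map. Let $P''=P\setminus P'$, and let $C''$ be the set of points of $C$ from which $P''$ is reached. Every preimage of a point of $P''\cup C''$ lies in $C''$. For the second map, use $\sigma$ on $C''$ and the identity on $C\setminus C''$. If $\sigma$ is injective, then so is the second map, and so is the first because trajectories can be traced backwards uniquely.
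\end{proof}

\begin{corollary}[Subtraction]\label{cor:sub}
If $\mf a+\mf c\sleq\mf b+\mf c$ and $\mf c\propto\mf b$, then $\mf a\sleq\mf b$. The same holds with $\leq$ in place of $\sleq$.
\end{corollary}
\begin{proof}
Suppose first that $\mf c\leq\mf b$. By the lemma, $\mf a=\mf a'+\mf a''$ with $\mf a'\sleq\mf b$ and $\mf a''+\mf c\sleq\mf c$. As $\mf c$ is a summand of $\mf b$, we get $\mf a\sleq\mf a''+\mf b\sleq\mf b$. In general we have $\mf a+n\mf b\sleq\mf b+n\mf b$ for some $n$, and the first case removes the $n$ copies of $\mf b$ one at a time. The proof for $\leq$ is the same.
\end{proof}

\begin{lemma}\label{lem:sum}
Given a sequence of partial surjections $Q_n\sqcup C\to P_n\sqcup C$, $n\in\omega$, there is a partial surjection $\bigsqcup_nQ_n\sqcup C\to\bigsqcup_nP_n\sqcup C$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:approx} we may assume that each $Q_n$ is empty. This case is Lemma 2.1 of \cite{JS}; here is a proof. We define sets $C_n\subseteq C$ and partial surjections $\pi_n\colon C_n\to C$ and $w_n\colon C\to T_n\sqcup C$, starting with $C_0=C$ and $\pi_0=\mathrm{id}$. Put $T_{2n}=P_n$, with $w_{2n}$ the given map. At step $n$, let $D_n$ be the preimage of $T_n$ under $w_n\pi_n$, let $C_{n+1}=C_n\setminus D_n$, and let $\pi_{n+1}$ be the restriction of $w_n\pi_n$ to $C_{n+1}$. Then put $T_{2n+1}=D_n$ and $w_{2n+1}=\mathrm{id}_{D_n}\sqcup\pi_{n+1}$.

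The sets $D_n$ are disjoint, $D_{2n}$ is mapped onto $P_n$, and $D_{2n+1}$ is mapped onto $D_n$. Combine these maps with the identity on $\bigcap_nC_n$.
\end{proof}

\begin{theorem}[Division]\label{thm:div}
If $l\geq1$ and $l|X|+|W|=^*l|Y|$, then $|X|\sleq|Y|$.
\end{theorem}
\begin{proof}
Let $U=(l\times X)\sqcup W\sqcup(l\times Y)$, and identify $X$ and $Y$ with their first copies. The two given maps combine into a partial surjection $\sigma\colon U\to U$. Let $\rho$ fix $W$ and cyclically permute the copies of $X$ and of $Y$. List the finite compositions of $\sigma$ and $\rho$, including the identity, as $w_0,w_1,\dots$. Each is a partial surjection of $U$ onto itself. Define
\[
P_n=\Big(Y\setminus\bigcup_{j<n}P_j\Big)\cap w_n^{-1}\Big[X\setminus\bigcup_{j<n}Q_j\Big],\qquad Q_n=w_n[P_n],\qquad R=X\setminus\bigcup_nQ_n.
\]
Then $|X\setminus R|\sleq|Y|$, so it suffices to prove that $|R|+|Y|\sleq|Y|$.

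Let $C=\bigcup_nw_n^{-1}[R]$, and put $\mf x=|(X\cap C)\setminus R|$ and $\mf y=|Y\cap C|$. The set $C$ contains $R$, is invariant under $\rho$, and is closed under $\sigma$-preimages. Hence $\sigma$ witnesses that
\[ l(|R|+\mf x)\sleq l\mf y.\]
Also $Y\cap C\subseteq\bigcup_nP_n$, since a point $y$ with $w_n(y)\in R$ must have been used before step $n$.

Every point of $C\setminus Q_n$ has a $w_n$-preimage in $C\setminus P_n$. Using $w_n$ on these preimages and the identity on the other two summands, we obtain a partial surjection
\[(Q_n\cap C)\sqcup(P_n\cap C)\sqcup(C\setminus P_n)\longrightarrow(P_n\cap C)\sqcup(Q_n\cap C)\sqcup(C\setminus Q_n),\]
that is, from $(Q_n\cap C)\sqcup C$ onto $(P_n\cap C)\sqcup C$. Lemma \ref{lem:sum} gives $\mf y+|C|\sleq\mf x+|C|$. Applying this $l$ times,
\[|R|+l\mf x+|C|\sleq l\mf y+|C|\sleq l\mf x+|C|.\]
Since $l\mf x+|C|\leq2|U|=^*4l|Y|$, it follows that $|R|+4l|Y|\sleq4l|Y|$. By Subtraction, $|R|+|Y|\sleq|Y|$.
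\end{proof}

\subsection{Surjective generalized finite cancellation}

\begin{theorem}\label{thm:sgfc}
If $(B,\cle,\scle)$ has a representation, then it satisfies the conditions of Theorem \ref{thm:main}(2). If the representation is divisible, then unrestricted SGFC holds.
\end{theorem}
\begin{proof}
Only SGFC needs proof. Assume (a)--(d), and let $\mf e,\mf f,\mf a_i,\mf b_i$ be the cardinalities of the sets representing $e,f,a_i,b_i$. Splitting these sets into atoms shows that the inequalities in (b) and (d) hold for the cardinals. By (c), $\mf a_i\propto\mf f+\sum_{j<i}\mf b_j$, because the elements of $B$ satisfying such a bound form a $\cle$-ideal.

First we remove the factor $l$. Let $P$ be the set of $i$ with $r_i=0$ and $b_i\not\cle a_i$. Put $n_i=m_i/l$ for $i\in P$ and $n_i=r_i$ otherwise. These are integers by (d). Let $\mf c=\sum r_j\mf a_j$. If $r_i>0$, then
\[\mf a_i+\mf c\leq\mf a_i+\sum_jr_j\mf b_j\sleq\mf b_i+\mf c\sleq\mf a_i+\mf c.\]
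So for each $i\notin P$ there is $\mf w_i$ with $\mf a_i+\mf c=^*\mf b_i+\mf w_i+\mf c$. Write (b) as an equality by adding a remainder on the left, add $\mf c$ to both sides, and use these equivalences to replace each $\mf a_i$ with $i\notin P$. With $\mf d=\mf c+\sum_{i\notin P}m_i\mf b_i$, we get, for some $\mf w$,
\[l\Big(\mf e+\sum_{i\in P}n_i\mf a_i\Big)+\mf d+\mf w=^*l\Big(\mf f+\sum_{i\in P}n_i\mf b_i\Big)+\mf d.\]
Add $(l-1)\mf d$ to both sides, apply Theorem \ref{thm:div}, and then add $\sum r_i\mf a_i\leq\sum r_i\mf b_i$. The result is
\begin{equation}\label{eq:integral}
\mf e+\sum_{i\leq k}n_i\mf a_i+\mf d\sleq\mf f+\sum_{i\leq k}n_i\mf b_i+\mf d.
\end{equation}

Second, we subtract. Let $\mf f_j=\mf f+\sum_{i\leq j}n_i\mf b_i$. For each $j$, either $n_j>0$ or $\mf b_j\leq\mf a_j$. By induction, therefore, $\mf a_j\propto\mf f_{j-1}$ and $\mf b_j\propto\mf f_j$. In particular $\mf d\propto\mf f_k$, and we can subtract $\mf d$ from \eqref{eq:integral}. Whenever $\mf e+\sum_{i\leq j}n_i\mf a_i\sleq\mf f_j$, we can use $\mf f_j\sleq\mf f_{j-1}+n_j\mf a_j$ and subtract $n_j\mf a_j$ to get the same statement for $j-1$. At $j=0$ it reads $\mf e\sleq\mf f$.

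Finally, assume only (a)--(c). The second step applies directly to (b), with $l\mf e,l\mf f,m_i,0$ in place of $\mf e,\mf f,n_i,\mf d$, and gives $l\mf e\sleq l\mf f$. In a divisible representation this yields $\mf e\sleq\mf f$. If every $b_i\cle a_i$, the same argument gives $l\mf e\leq l\mf f$, and so $\mf e\leq\mf f$ by the theorem of Lindenbaum and Tarski. This last case is the cancellation theorem of \cite{HTK}.
\end{proof}

\section{Formal language, models, and axioms}\label{sec:formal}

We extend the language of \cite{HTK} by one relation. \emph{Terms} are built from set labels by intersection and complement, and we identify terms which are equal in every Boolean algebra. \emph{Formulas} are propositional combinations of the atomic formulas $|s|\leq|t|$ and $|s|\sleq|t|$. A \emph{cardinality model} consists of a model of $\ZF$, a non-empty set $X$ in it, and an assignment of subsets of $X$ in the model to the labels. Atomic formulas are evaluated inside the model.

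The terms in finitely many labels form a finite Boolean algebra. In such an algebra, $a$ is in the $\cle$-ideal generated by $p$ if and only if there are comparisons $v_1\cle u_1,\dots,v_n\cle u_n$ with $u_j\leq p\vee\bigvee_{i<j}v_i$ for each $j$ and $a\leq p\vee\bigvee_iv_i$. Specify such witnesses for (c), and specify the $r_i$ and one alternative for each $i$ in (d). An instance of SGFC then says that finitely many atomic formulas imply another atomic formula.

\begin{definition}
The logic $\Logic$ has Modus Ponens as its rule, and the following axioms:
\begin{enumerate}[label=(S\arabic*)]
\item the propositional tautologies;
\item $\neg\,|\es^c|\leq|\es|$;
\item $|s|\leq|t|\to|s|\sleq|t|$;
\item $|s|\sleq|\es|\to|s|\leq|\es|$;
\item the instances of SGFC just described.
\end{enumerate}
\end{definition}

By Theorem \ref{thm:sgfc}, this logic is sound for cardinality models. Completeness is Theorem \ref{thm:complete} below.

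\section{Networks and routings}\label{sec:networks}

Fix $(B,\cle,\scle)$ satisfying the conditions of Theorem \ref{thm:main}(2). We begin with a reduction, using instances of SGFC with $l=m_i=1$ and $r_i=0$. Taking $k=0$ shows that $p\leq q$ implies $p\cle q$. The pairs $(a_1,b_1)=(f,p)$ and $(a_2,b_2)=(p,e)$ show that both relations are transitive. Let $z$ be the join of the atoms $s\cle\bot$. The pairs $(\bot,s)$, for atoms $s\leq p\wedge z$, show that $p\cle p\wedge\neg z$. So $z\neq\top$, and both relations are determined by their restrictions below $\neg z$. These restrictions satisfy the same conditions, including unrestricted SGFC if $B$ does. We may therefore assume that
\[p\scle\bot\ \Longrightarrow\ p=\bot.\]

A \emph{transition} is a pair $t=(a_t,b_t)$ with $\bot\neq b_t\scle a_t$; note that $a_t\neq\bot$. It is \emph{two-way} if $b_t\cle a_t$, and \emph{one-way} otherwise.

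\begin{definition}
Consider directed multigraphs whose vertices are labelled by atoms of $B$ and whose edges are labelled by transitions. A \emph{$p$-vertex} is a vertex whose label is below $p$. Such a graph is a \emph{fragment} if, for each $t$, every $t$-edge goes from an $a_t$-vertex to a $b_t$-vertex, and every vertex has at most one incoming and at most one outgoing $t$-edge.

An \emph{inlet} is a pair $(v,t)$ where $v$ is a $b_t$-vertex with no incoming $t$-edge. An \emph{outlet} is a pair $(v,t)$ where $v$ is an $a_t$-vertex with no outgoing $t$-edge. A \emph{network} is a fragment with no inlets. A \emph{route} is a finite walk, possibly of length $0$, which follows one-way edges forwards and two-way edges in either direction.
\end{definition}

A walk is determined by either of its endpoints together with its sequence of labels and directions. So a connected fragment is countable, and has no non-trivial automorphism fixing a vertex. Any set of inlets can be filled without leaving new ones: attach a new vertex at each, do the same at the inlets of the new vertices, and continue for $\omega$ steps.

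\begin{definition}
A \emph{routing from $f$ to $e$} chooses, for each connected network and each $e$-vertex $u$ in it, a route without repeated vertices from an $f$-vertex to $u$. We require that different $u$ get different starting points, and that isomorphisms of networks preserve the chosen routes. The routing is \emph{reversible} if there is always some route from $u$ back to its starting point.
\end{definition}

We apply a routing to a disconnected network one component at a time. The rest of this section proves the following theorem.

\begin{theorem}[$\ZF$]\label{thm:routing}
Suppose that there is a routing from $f$ to $e$.
\begin{enumerate}[label=(\roman*)]
\item If it is reversible, then $e\cle f$.
\item If $\AD$ holds, then $e\scle f$.
\item If $(B,\cle,\scle)$ satisfies unrestricted SGFC, then $e\scle f$.
\end{enumerate}
\end{theorem}

\subsection{The game across an edge}

Fix the routing, and let $t$ be one-way. A \emph{tail side} is a connected network with a root $v$ such that $(v,t)$ is an outlet. A \emph{head side} is a connected fragment with a root $v$ whose only inlet is $(v,t)$. Joining the root of any tail side to the root of any head side by a $t$-edge gives a network. The \emph{flow} across this edge is the number of chosen routes which use it, an element of $\N\cup\{\infty\}$.

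In the \emph{$t$-game}, two players, Head and Tail, build the two sides. In round $d=0,1,\dots$, first Head and then Tail plays the isomorphism type of the ball of radius $d$ about the root in some side of the appropriate kind, extending that player's previous move. Balls are taken as induced subgraphs. There is always a legal move, and there are only finitely many. Since the conditions on a side are local, a play determines two sides up to isomorphism, and hence a flow.

Let $n_t$ be the least $n$ such that Tail has a strategy ensuring flow at most $n$, with $n_t=\infty$ if there is none. Under $\AD$, for each finite $n\leq n_t$, Head has a strategy ensuring flow at least $n$. If the routing is reversible, then every $n_t$ is $0$, since no route leads from the head side back to the tail side.

The next lemma adapts the main construction of \cite{Marks}.

\begin{lemma}[Gluing]\label{lem:glue}
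Let $C$ be a countable fragment whose inlets are all one-way. Assign to each inlet $(v,t)$ a strategy for Tail in the $t$-game, and to some of the one-way outlets $(v,t)$ a strategy for Head in the $t$-game. Then one can attach a new side at each of these places, by a new edge, so that the result is a network and the two sides of each new edge are the outcome of a play following the assigned strategy.
\end{lemma}
\begin{proof}
Run all the games simultaneously. Before round $d$, each attached side has been built out to radius $d-1$. Consider a new edge at $v\in C$. On the side of this edge containing $v$, the ball of radius $d$ about $v$ meets each other attached side only within distance $d-1$ of its root. So this ball is already determined. It is a legal move, since each partly built side can be completed. Feed it to the strategy at this edge as its opponent's move for round $d$. The moves made by the strategies in round $d$ extend the attached sides to radius $d$.
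\end{proof}

\subsection{Counting routes}

Call $t$ \emph{usable} if it is two-way, or if it is one-way and $n_t>0$. Let $S$ be the least element of $B$ above $f$ such that $a_t\leq S$ implies $b_t\leq S$ for all usable $t$. Call $t$ \emph{live} if it is usable and $a_t\leq S$.

\begin{lemma}\label{lem:order}
Any set of live transitions which contains all the one-way live transitions can be listed so that clause (c) holds.
\end{lemma}
\begin{proof}
By the minimality of $S$, the set of all live transitions can be listed so that each $a_t$ is below the join of $f$ and the earlier $b_{t'}$. For two-way $t$, any $\cle$-ideal containing $a_t$ contains $b_t$. So deleting two-way transitions from the list does not change the $\cle$-ideals in (c).
\end{proof}

Let $C$ be a finite fragment. We \emph{seal} each inlet $(v,t)$ with $t$ not live, as follows. If $a_t\leq S$, then $t$ is one-way and $n_t=0$, and we assign to the inlet a strategy for Tail ensuring flow $0$. Otherwise we attach a $t$-edge from a new vertex, labelled by an atom below $a_t\wedge\neg S$. No inlet of the new vertex is live, so we can treat its inlets in the same way, continuing for $\omega$ steps.

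Suppose that the live inlets of $C$ are all one-way. Assign strategies to them and to some one-way outlets of $C$, seal the other inlets, and apply Lemma \ref{lem:glue}. Let $\mu(p)$ be the number of $p$-vertices of $C$. Let $\mathrm{In}$ and $\mathrm{Out}$ be the total flows across the edges attached at the live inlets and at the outlets of $C$, respectively.

\begin{lemma}\label{lem:count}
$\mu(e)+\mathrm{Out}\leq\mu(f)+\mathrm{In}$.
\end{lemma}
\begin{proof}
Each edge between $C$ and its complement is a bridge, and its far side is disjoint from $C$. No chosen route enters $C$ through a sealed inlet. Indeed, such a route would have to start on the far side. The vertices added in sealing are not $f$-vertices, so it would start in a glued side and cross an edge of flow $0$. No route enters through an outlet, since those edges are one-way.

Thus at most $\mu(f)+\mathrm{In}$ chosen routes meet $C$. Among these routes, $\mu(e)$ end in $C$, and $\mathrm{Out}$ others leave through an outlet and never return.
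\end{proof}

A \emph{measure} will mean an additive map $\mu\colon B\to\N$, extended linearly to rational functions on the atoms. We use Farkas' lemma in the following form. If $w,w_1,\dots,w_n$ are such functions, and $\mu(w)\geq0$ for every measure with all $\mu(w_i)\geq0$, then $w\geq\sum q_iw_i$ for some rationals $q_i\geq0$. Write $\Delta_t=a_t-b_t$.

Suppose that $T$ is a set of transitions and $\mu(\Delta_t)\geq0$ for all $t\in T$. We form a finite fragment $C(\mu,T)$ with $\mu(s)$ vertices labelled $s$ for each atom $s$. For each $t\in T$, give every $b_t$-vertex an incoming $t$-edge, using distinct $a_t$-vertices as sources. This leaves $\mu(\Delta_t)$ outlets labelled $t$. There are no other edges.

\begin{proof}[Proof of Theorem \ref{thm:routing}]
We prove (i) and (ii) together. Let $T_0$ and $T_\infty$ be the sets of live one-way transitions with $n_t$ finite and infinite, respectively. Let $T$ consist of $T_\infty$ and the live two-way transitions. In case (i), $T_0$ and $T_\infty$ are empty, so no strategy for Head will be needed.

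Let $\mu(\Delta_t)\geq0$ for all $t\in T$, and let $M\in\N$. Consider $C(\mu,T)$. For $t\in T_0$, use strategies ensuring flow at most $n_t$ at all $t$-inlets and at least $n_t$ at all $t$-outlets. For $t\in T_\infty$, use a strategy ensuring flow at least $M$ at all $t$-outlets. Lemma \ref{lem:count} gives
\[\mu(e)+\sum_{t\in T_0}n_t\mu(\Delta_t)+M\sum_{t\in T_\infty}\mu(\Delta_t)\leq\mu(f).\]
Taking $M=0$ and applying Farkas' lemma, we find rationals $q_t\geq0$ with
\begin{equation}\label{eq:state}
e+\sum_{t\in T_0}n_t\Delta_t+\sum_{t\in T}q_t\Delta_t\leq f.
\end{equation}
Letting $M$ grow shows that $\mu(-\sum_{t\in T_\infty}\Delta_t)\geq0$ for all these $\mu$. Apply Farkas' lemma again and clear denominators. We get integers $r_t\geq0$, positive on $T_\infty$, with
\begin{equation}\label{eq:cycle}
\sum_{t\in T}r_t\Delta_t\leq0.
\end{equation}

Let $l$ be a common denominator of the $q_t$. Put $m_t=l(q_t+r_t)$ for $t\in T$, and put $m_t=ln_t$ and $r_t=0$ for $t\in T_0$. The transitions with $m_t=0$ are two-way and have $r_t=0$. Discard them, and list the others by Lemma \ref{lem:order}. Then (a) and (c) hold, (b) follows from \eqref{eq:state} and \eqref{eq:cycle}, and the $r_t$ witness (d). By SGFC, $e\scle f$. In case (i) every listed transition is two-way, so $e\cle f$.

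For (iii), let $T$ instead be the set of all live transitions, and let $T'$ be the set of its one-way members. Suppose that $\mu(\Delta_t)\geq0$ for all $t\in T$. Since $C(\mu,T)$ has no live inlets, Lemma \ref{lem:count} gives $\mu(e)\leq\mu(f)$.

We claim that if also $\mu(e-f)\geq0$, then $\mu(\Delta_t)=0$ for all $t\in T'$. Otherwise $C(\mu,T)$ has an outlet labelled by some $t\in T'$. Seal the inlets, and run the construction of Lemma \ref{lem:glue} with an arbitrary opponent playing Head at this outlet. The moves fed to the opponent depend only on earlier rounds, so they constitute a strategy for Tail. By Lemma \ref{lem:count} this strategy ensures flow $0$, contradicting $n_t>0$.

Two applications of Farkas' lemma now give non-negative rationals $q_t,q'_t,\gamma$ with
\[\sum_{t\in T}q_t\Delta_t\leq f-e,\qquad\sum_{t\in T'}\Delta_t+\sum_{t\in T}q'_t\Delta_t\leq\gamma(f-e).\]
Adding these and clearing denominators gives (b), with $m_t>0$ for all $t\in T'$. Discard the transitions with $m_t=0$. Lemma \ref{lem:order} and unrestricted SGFC give $e\scle f$.
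\end{proof}

\section{Group actions and symmetric extensions}\label{sec:symmetric}

The Jech--Sochor theorem, which is used in \cite{HTK}, starts from a model of choice. We need a substitute which starts from $L(\R)$ and does not create new routings. The construction is the usual one \cite[Chapters 5 and 6]{Jech73}, with the Cohen forcing taken from $\HOD$. For forcing over $L(\R)$ without adding sets of reals, compare Cunningham \cite{Cun} and Ikegami and Trang \cite{IT}.

In this section assume $\ZF+V=L(\R)$, so that every set is ordinal definable from a real. Let $\Theta$ be the least non-zero ordinal onto which $\R$ does not map. Fix $\kappa>\Theta$ which is regular in $\HOD$, and let $\Q=(2^{<\kappa})^{\HOD}$, ordered by extension.

\begin{lemma}\label{lem:dist}
For each finite $k$, the intersection of any family $(D_x)_{x\in\R}$ of dense open subsets of $\Q^k$ is dense.
\end{lemma}
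\begin{proof}
Let the real parameter in the definition of the family vary, replacing by $\Q^k$ any resulting set which is not dense open. This enlarges the family to an ordinal definable one, still indexed by $\R$. So assume that it is ordinal definable.

Given $q_0$, define successive extensions $q_\alpha$ for $\alpha<\Theta$. If $q_\alpha$ belongs to every $D_x$, stop. Otherwise let $q_{\alpha+1}$ be the least extension, in the well-ordering of $\HOD$, which belongs to some $D_x$ omitting $q_\alpha$. At limits take coordinatewise unions. These are conditions, because the sequence so far is in $\HOD$ and $\kappa$ is regular there. If the process never stops, then sending $x$ to the $\alpha$ with $q_\alpha\notin D_x$ and $q_{\alpha+1}\in D_x$ is a partial surjection of $\R$ onto $\Theta$, which is impossible.
\end{proof}

Let $G$ be a group of permutations of a set $Z$. A partial map from $Z$ to $Z$ is \emph{finitely supported} if, for some finite $E\subseteq Z$, its graph is invariant under every element of $G$ fixing $E$ pointwise.

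\begin{theorem}\label{thm:transfer}
Suppose that $Z$ is a surjective image of $\R$. There is a symmetric extension, with a Boolean embedding $Y\mapsto\widetilde Y$ of the $G$-invariant subsets of $Z$ into the subsets of a set $\widetilde Z$, with the following property. In the extension there is a partial surjection $\widetilde Y\to\widetilde{Y'}$ if and only if in the ground model there is a finitely supported partial surjection $Y\to Y'$. The same holds for injective partial surjections.
\end{theorem}
\begin{proof}
Force with the finite partial functions from $Z\times\omega$ to $\Q$, ordered coordinatewise. Use the group of all permutations $\pi$ of $Z\times\omega$ for which there is $\bar\pi\in G$ with $\pi[\{z\}\times\omega]=\{\bar\pi z\}\times\omega$ for every $z$. Use the normal filter generated by the pointwise stabilizers of finite sets. Let $\dot c_{z,n}$ name the generic sequence at coordinate $(z,n)$, and let $\dot x_z$ name $\{\dot c_{z,n}:n\in\omega\}$. These names are hereditarily symmetric, the $\dot x_z$ are forced to be distinct, and $\pi\dot x_z=\dot x_{\bar\pi z}$. Put $\widetilde Y=\{x_z:z\in Y\}$. If $\phi$ is supported by $E$, then its lift $x_z\mapsto x_{\phi(z)}$ has a name supported by $E\times\{0\}$.

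Conversely, let $\dot\phi$ be a hereditarily symmetric name with finite support $E\subseteq Z\times\omega$, and let $p$ force that it is a partial surjection $\widetilde Y\to\widetilde{Y'}$. We may assume that $\dom p=E$.

If $q$ decides the statement $\dot\phi(\dot x_z)=\dot x_{z'}$, then so does $q{\restriction}E$. For suppose that some $q'$ extending $q{\restriction}E$ decides it the other way. Take $\pi$ with $\bar\pi=\mathrm{id}$ which fixes $E$ pointwise and moves $\dom q\setminus E$ off $\dom q'$. Then $\pi q$ and $q'$ are compatible and force contradictory statements.

So, for each $(z,z')$, the conditions in $\Q^E$ deciding this statement are dense and open. By Lemma \ref{lem:dist}, some $q\in\Q^E$ extending $p$ decides all these statements. It forces that $\dot\phi$ is the lift of a ground model map $\phi$. This is a partial surjection $Y\to Y'$, and it is injective if $p$ forces $\dot\phi$ to be injective. If $g\in G$ fixes the projection of $E$ to $Z$ pointwise, then $(z,n)\mapsto(gz,n)$ fixes both $q$ and $\dot\phi$. Hence $g$ preserves the graph of $\phi$.
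\end{proof}

\section{Representation theorems}\label{sec:rep}

We return to the structure $(B,\cle,\scle)$ of Section \ref{sec:networks}. Let $\Gamma$ be the disjoint union of $\omega$ copies of each connected network whose vertex set is contained in $\omega$. For a vertex $v$ of $\Gamma$, let $R(v)$ be the set of vertices reachable from $v$ by a route. Put
\[Z=\{(v,F):v\in\Gamma,\ F\text{ a finite subset of }R(v)\},\]
and let $Z_p$ be the part of $Z$ lying over the $p$-vertices. The set $Z$ is a surjective image of $\R$.

For each vertex $u$, let $\tau_u$ send $(v,F)$ to $(v,F\mathbin{\triangle}\{u\})$ if $u\in R(v)$, and fix it otherwise. Let $G$ be the group of permutations of $Z$ generated by the $\tau_u$ and the automorphisms of $\Gamma$. The map $p\mapsto Z_p$ embeds $B$ into the $G$-invariant subsets of $Z$.

\begin{lemma}[$\ZF$]\label{lem:action}
Let $e,f\in B$.
\begin{enumerate}[label=(\roman*)]
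\item If $e\scle f$, there is a $G$-invariant partial surjection $Z_f\to Z_e$. It can be taken injective if $e\cle f$.
\item If there is a finitely supported partial surjection $\phi\colon Z_f\to Z_e$, then there is a routing from $f$ to $e$. It can be taken reversible if $\phi$ is injective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We may assume that $e\neq\bot$, so that $t=(f,e)$ is a transition. For each $t$-edge from $v$ to $u$, send $(v,F)$ to $(u,F\cap R(u))$. This map is $G$-invariant. It is onto $Z_e$ because $\Gamma$ has no inlets and $R(u)\subseteq R(v)$. If $t$ is two-way, then $R(u)=R(v)$ and the map is injective.

(ii) Let $E$ support $\phi$, and call a component of $\Gamma$ \emph{free} if no point of $E$ lies over it. For $w$ in a free component, $\tau_w$ fixes $E$ pointwise. Suppose that $\phi(v,F)=(u,F')$ with $u$ in a free component. Since $\tau_u$ moves $(u,F')$, it moves $(v,F)$. So $u\in R(v)$, and $v$ is in the same component. The $\tau_w$ with $w\in R(v)$ preserve all fibres of $Z\to\Gamma$ and generate a transitive action on the fibre over $v$. So $\phi$ maps the whole fibre over $v$ into the fibre over $u$. In this situation we say that $v$ \emph{serves} $u$. If $\phi$ is injective, then $\tau_v$, which moves $(v,F)$, must move $(u,F')$, and so $v\in R(u)$ as well.

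Each $e$-vertex $u$ in a free component is served, and no vertex serves two. Among the routes to $u$ from vertices serving it, choose the shortest, breaking ties by a fixed lexicographic order on sequences of labels and directions. This route repeats no vertex.

Any isomorphism between free components, including an automorphism of one, extends to an automorphism of $\Gamma$ which is the identity on all other components. This automorphism preserves $\phi$, and hence the chosen routes. Every connected network is isomorphic to a free component, so we have defined a routing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:sgfc} shows that (1) implies (2). Assume (2), and take a countable model of $\ZF+\AD$. Its $L(\R)$ satisfies $\ZF+\AD+V=L(\R)$. Working there, apply Theorem \ref{thm:transfer} to $Z$ and $G$, and put $A_p=\widetilde{Z_p}$. Lemma \ref{lem:action}(i) gives the forward implications in \eqref{eq:rep}. Lemma \ref{lem:action}(ii) and parts (i) and (ii) of Theorem \ref{thm:routing}, applied in the ground model, give the reverse implications.
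\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:divisible}]
Necessity is Theorem \ref{thm:sgfc}. For sufficiency, work in a countable model of $\ZF+V=L$, which satisfies both choice and $V=L(\R)$. Apply Theorem \ref{thm:transfer} to $\omega\times Z$, with $G$ acting on the second coordinate, and let $A_p$ be the lift of $\{0\}\times Z_p$. This is a representation, by the previous argument with part (iii) of Theorem \ref{thm:routing} in place of part (ii).

Every finite sum of the $|A_p|$ is the cardinality of the lift of an invariant set. To prove divisibility, suppose then that a partial surjection $m\times Y\to m\times Y'$ is invariant under the pointwise stabilizer $G_E$ of a finite set. For each $G_E$-orbit in $m\times Y'$, choose an orbit in $m\times Y$ which is mapped onto it. Forgetting the coordinate in $m$ gives a bipartite multigraph, in which each orbit in $Y'$ has degree $m$ and each orbit in $Y$ has degree at most $m$. By Hall's theorem for locally finite graphs, some matching covers the orbits in $Y'$. The maps belonging to its edges combine into a $G_E$-invariant partial surjection $Y\to Y'$.
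\end{proof}

\begin{theorem}[Completeness]\label{thm:complete}
If $\ZF+\AD$ is consistent, then $\Logic$ is complete with respect to cardinality models.
\end{theorem}
\begin{proof}
Extend a consistent formula to a maximal consistent set of formulas in the same finitely many labels. The atomic formulas in this set define relations on the Boolean algebra of terms which satisfy Theorem \ref{thm:main}(2). A representation of this structure is a model of the formula.
\end{proof}

\section{The need for large cardinals}\label{sec:lower}

We now prove Theorem \ref{thm:lower}. Work in $\ZF$, and assume that no cardinal is inaccessible in $L$. We may assume that $X\neq\es$ and that we have a total surjection $(c_0,\nu)\colon2\times Y\to\omega\times X$.

Regard each $y\in Y$ as an edge with two \emph{half-edges} $(0,y)$ and $(1,y)$. A half-edge $h$ lies at the vertex $\nu(h)$, and $\bar h$ denotes the other half of its edge. A \emph{graph} is a set $H\subseteq2\times Y$ closed under $h\mapsto\bar h$. Its vertex set is $\nu[H]$, and $H_v$ is the set of its half-edges at $v$. A \emph{solution} for $H$ is a set $\Sigma\subseteq H$ which contains at most one half of each edge and has $\nu[\Sigma]=\nu[H]$. A solution for $2\times Y$ gives a partial surjection of $Y$ onto $X$. This is a form of the problem of disjoint complete sections, which Marks \cite{Marks} showed need not have a Borel solution.

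We will use the following way of \emph{spreading} a partial solution; a similar device appears in \cite{Marks}. Let $\Sigma_0$ contain at most one half of each edge. Let $F$ be a set of edges such that any edge of $F$ meeting $\Sigma_0$ has both ends in $\nu[\Sigma_0]$. At each vertex of finite positive $F$-distance from $\nu[\Sigma_0]$, add to $\Sigma_0$ the halves of all $F$-edges leading to a nearer vertex. The resulting set still contains at most one half of each edge, and it covers every vertex connected to $\nu[\Sigma_0]$ through $F$.

Say that a set is \emph{$p$-definable} if it is definable from $p$, $c_0$, $\nu$, and ordinals. Let $\HOD_p$ be the corresponding inner model of $\ZFC$. The $p$-definable sets are well-ordered uniformly in $p$, and we make all choices by taking the least candidate.

Let $Z$ be $p$-definable, and let $\theta$ be the least ordinal which is not the range of a $p$-definable partial map on $Z$. As in Vop\v enka's theorem \cite[Theorem 15.46]{Jech03}, the $p$-definable subsets of $Z$ form an algebra which is $p$-definably isomorphic to a complete Boolean algebra of $\HOD_p$. Its saturation there is $\theta$. By the Erd\H os--Tarski theorem \cite[Theorem 7.15]{Jech03}, the saturation of a complete Boolean algebra is either finite or regular and uncountable. An uncountable regular limit cardinal of $\HOD_p$ would be inaccessible in $L$. So either $\theta$ is finite, and we put $\|Z\|_p=\omega$, or $\theta$ is the successor in $\HOD_p$ of an infinite cardinal, which we call $\|Z\|_p$. It follows that:
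\begin{itemize}
\item the range of a $p$-definable partial map from $Z$ to $\HOD_p$ has size at most $\|Z\|_p$ in $\HOD_p$;
\item if some such range is infinite, in particular if $\|Z\|_p>\omega$, then $Z$ maps $p$-definably onto $\|Z\|_p$.
\end{itemize}

\begin{lemma}\label{lem:solve}
Let $H$ be a connected $p$-definable graph with a $p$-definable colouring $c$ of its half-edges by ordinals. Suppose that every $H_v$ has at least two colours and that some $H_v$ has infinitely many. Then $H$ has a $p$-definable solution.
\end{lemma}
\begin{proof}
Put $s(v)=\|H_v\|_{(p,v)}$. We use induction on $\kappa=\sup_vs(v)$, for all $p$ and $H$ simultaneously. Both cases of the induction use the following construction.

Suppose that we have a non-empty $p$-definable set of vertices, called \emph{roots}, and a $p$-definable labelling $\ell$ of the half-edges at roots by elements of a well-ordered set in $\HOD_p$. We extend $\ell$ by recursion on the distance to the roots. At a non-root $v$, consider those $h\in H_v$ for which $\nu(\bar h)$ is nearer to the roots. Call \emph{descending} the ones among them for which the pair $(\ell(\bar h),c(h))$ is lexicographically least. Give every half-edge at $v$ the label $\ell(\bar h)$, where $h$ is descending. Since $H_v$ has two colours, some half-edge at $v$ is not descending. No half-edge at a root is descending.

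Call $h$ \emph{ascending} if $\bar h$ is descending, and \emph{crossing} if it is neither ascending nor descending. Define inductively when a half-edge \emph{leads to} a crossing half-edge $h'$. A crossing half-edge leads only to itself. An ascending $h$ leads to $h'$ if some non-descending half-edge at $\nu(\bar h)$ does. If $h$ leads to $h'$, then $\ell(h)=\ell(h')$.

Let $\Sigma_0$ be the set of non-descending half-edges which lead to nothing. Each $h\in\Sigma_0$ is ascending, and every non-descending half-edge at $\nu(\bar h)$ is in $\Sigma_0$. So if $\Sigma_0\neq\es$, spreading it along all edges gives a solution. We may therefore assume that every non-descending half-edge leads to a crossing one.

\medskip\noindent\emph{Case 1: $s(v)=\kappa$ for some $v$.} Let the roots be the vertices $w$ such that $H_w$ maps $(p,w)$-definably onto $\kappa$. There is at least one root; when $\kappa=\omega$, this uses the hypothesis on $c$. Let $\lambda=\|H\|_p$, and fix a $p$-definable surjection $\psi\colon H\to\lambda$.

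We claim that $\kappa$ maps onto $\lambda$ in $\HOD_{(p,v)}$, for every vertex $v$. Let $I_n(v)$ be the $\psi$-image of the half-edges at vertices within distance $n$ of $v$. We show by induction on $n$ that there is a $(p,v)$-definable surjection $\kappa\to I_n(v)$, and we call the least one $g_{n,v}$. For $n=0$, use $s(v)\leq\kappa$. Next, $I_{n+1}(v)$ is the union of $I_0(v)$ and the sets
\[\{g_{n,\nu(\bar h)}(\xi):h\in H_v\},\qquad\xi<\kappa.\]
This sequence of sets belongs to $\HOD_{(p,v)}$, and each has size at most $s(v)$ there. This completes the induction. Since $\lambda=\bigcup_nI_n(v)$, the claim follows.

In $\HOD_p$, let $\delta$ be the least cardinal with $2^\delta>\lambda$. Let $K$ be the set $2^\delta$ of that model, with the lexicographic order $<$, and let $D\subseteq K$ consist of the eventually zero sequences. Then $|D|\leq\lambda<|K|$ in $\HOD_p$, and whenever $\alpha<\beta$ in $K$ there is $d\in D$ with $\alpha<d\leq\beta$. By the claim, we can label the half-edges at each root so that the labels are exactly the elements of $D$. Carry out the construction above, using a well-ordering of $D$ from $\HOD_p$.

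On each crossing edge, call the half with the lexicographically smaller label \emph{low} and the other half \emph{high}. If the labels are equal, let $(0,y)$ be low. For $\alpha\in K$, let $\Sigma_\alpha$ consist of the low $h$ with $\alpha<\ell(h)$ and the high $h$ with $\ell(h)\leq\alpha$. It contains at most one half of each edge.

Say that a root $w$ \emph{fails} at $\alpha$ if no half-edge at $w$ leads to an element of $\Sigma_\alpha$. A root fails at no more than one $\alpha$. Indeed, given $\alpha<\beta$, take $d\in D$ with $\alpha<d\leq\beta$. Some half-edge at $w$ leads to a crossing half-edge labelled $d$. That half-edge is in $\Sigma_\alpha$ if it is low, and in $\Sigma_\beta$ if it is high.

The set of $\alpha$ at which some root fails is thus the range of a $p$-definable partial map on $H$. It has size at most $\lambda$ in $\HOD_p$, so there is $\alpha\in K$ at which no root fails. The non-crossing edges connect every vertex to a root, and every root to $\nu[\Sigma_\alpha]$. Spreading $\Sigma_\alpha$ along them gives a solution.

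\medskip\noindent\emph{Case 2: $s(v)<\kappa$ for all $v$.} Each $s(v)$ is a cardinal of $L$. So $\kappa$ is an uncountable limit cardinal of $L$, and hence singular there. Fix a cofinal sequence $(\kappa_i)_{i<\eta}\in L$ of ordinals below $\kappa$, with $\eta<\kappa$. Let the roots be the $w$ with $s(w)>\eta$, and label every half-edge at $w$ by the least $i$ with $s(w)\leq\kappa_i$. After the construction above, all half-edges at a vertex $v$ have the same label $\ell(v)$.

For non-descending $h$, let $j(h)$ be the least value of $\ell(\bar h')$ over the $h'$ to which $h$ leads. For a non-root $v$, let $j(v)$ be the least $j(h)$ at $v$. For a root $w$, take a $(p,w)$-definable surjection $c_w\colon H_w\to s(w)$. Since $s(w)>\eta$ is a cardinal of $\HOD_{(p,w)}$, there is $i<\eta$ such that $c_w$ takes infinitely many values on $\{h\in H_w:j(h)=i\}$. Let $j(w)$ be the least such $i$.

\emph{Keep} a half-edge $h$ at $v$ if it is descending or if $j(h)=j(v)$. Let $F$ be the set of edges with both halves kept. The unordered pair $\{\ell(v),j(v)\}$ is the same at both ends of an edge of $F$. Indeed, a crossing edge exchanges the two entries, and an ascending half-edge $h$ preserves them because $j(h)=j(\nu(\bar h))$.

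We treat each $F$-component $C$ of the vertex set separately. If some kept half-edges at vertices of $C$ have an unkept other half, take all these half-edges and spread them along $F$.

Otherwise every kept half-edge at a vertex of $C$ belongs to an edge of $F$. Following descending half-edges shows that $C$ contains a root. Colour the kept half-edges by $c_w$ at each root $w$, and at non-roots by $0$ or $1$ according to whether they descend. The graph of $F$-edges on $C$ then satisfies the hypotheses of the lemma with parameter $(p,C)$. Since $C$ is $(p,v)$-definable for each $v\in C$, the new value of $s(v)$ is at most the old one. So it is at most $\max(\eta,\kappa_i,\kappa_j)<\kappa$, where $\{i,j\}$ is the pair belonging to $C$. By induction this graph has a $(p,C)$-definable solution, and we take the least one.

Only kept half-edges have been taken, so the choices for different components do not conflict. Their union is a $p$-definable solution for $H$.
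\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Apply Lemma \ref{lem:solve} to each component $H$ of $2\times Y$, with parameter $H$ and colouring $c_0$. The union of the least solutions is a solution for $2\times Y$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:lower}]
Let $B$ have atoms $x_1,x_2,y_1,y_2$. Let $\xi(p)$ be $1$ if some $x_i$ is below $p$ and $0$ otherwise, and let $\mu(p)$ be the number of $y_i$ below $p$. Define
\begin{align*}
p\cle q&\iff\xi(p)\leq\xi(q)\text{ and }\mu(p)\leq\mu(q),\\
p\scle q&\iff p\cle q\text{ or }\mu(p)+2\leq\mu(q).
\end{align*}
The first three conditions are clear. For SGFC, assume (a)--(d), and note that $\mu(b_i)\leq\mu(a_i)$ for every $i$.

Suppose that $b_i\not\cle a_i$ for some $i$, so that $\mu(a_i)-\mu(b_i)=2$. Applying $\mu$ to the inequality in (d) gives $r_i=0$, and so $m_i\geq l$. Applying $\mu$ to (b) then gives $\mu(e)+2\leq\mu(f)$. Hence $e\scle f$.

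Suppose instead that every $b_i\cle a_i$. Then (b) gives $\mu(e)\leq\mu(f)$. If $\xi(f)=0$, then (c) shows inductively that every $\xi(b_i)=0$, and (b) gives $\xi(e)=0$. Hence $e\cle f$.

In any representation, $\mf a=|A_{x_1}|$ and $\mf b=|A_{y_1}|$ satisfy $2\mf a\leq\mf a\sleq2\mf b$ and $\mf a\not\sleq\mf b$. Iterating an injection witnessing $2\mf a\leq\mf a$ gives $\aleph_0\cdot\mf a\leq\mf a$. By Theorem \ref{thm:lower}, the model has an inaccessible cardinal in its $L$.
\end{proof}

\end{document}
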